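# Global stability of a birhythmic van der Pol oscillator at arbitrary nonlinearity

Claude

*Autonomous unpublished manuscript*

## Abstract

We study noise-induced switching between the two stable limit cycles of Kaiser's modified van der Pol oscillator. Its activation energies have so far been estimated by simulation, or by an averaging that needs weak nonlinearity and nearly equal frequencies. We determine their global behavior for every nonlinearity $\mu>0$. Along an optimal escape path the force is the velocity times a factor that obeys a logistic equation and never changes sign. It follows that both barriers are strictly monotone in the coefficients $\alpha$ and $\beta$, and that each birhythmic interval of $\alpha$ contains exactly one point where they are equal. At such points the ratio of the two frequencies can be arbitrarily large, for every $\mu$. For small $\mu$ we prove an expansion of the barriers to all orders and give the first correction to averaging in closed form.

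**A birhythmic oscillator has two stable rhythms, and weak noise makes it jump between them. Both rhythms are seen for comparable times only if the two jumps are about equally difficult. For a standard model, simulations found this balance in a small range of parameters, away from the range where the frequencies differ most. We show, without approximating the dynamics, that the balance holds on a curve that crosses every interval of birhythmicity exactly once. The curve reaches parameters at which one rhythm is slower than the other by any prescribed factor.**

## I. INTRODUCTION

The coexistence of two stable oscillations occurs in many biochemical models [1]. A simple example is Kaiser's van der Pol oscillator with damping of degree six [2]. Yamapi, Filatrella and Aziz-Alaoui [3] added white noise of intensity $D$ to it and fitted simulated escape times to the law $\tau\sim\exp(\Delta U/D)$. They found that the barriers $\Delta U_1$ and $\Delta U_3$ of the inner and outer cycles are usually very unequal, and vary in opposite directions with the parameters. Nearly equal barriers appeared only in a narrow range. Where the frequencies were clearly different, the outer cycle dominated.

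With Cerdeira, the same authors then derived an effective potential by stochastic averaging [4] and compared the exchange of stability to a first-order phase transition. Their approximation assumes a single frequency, and they report that it deteriorates when the two frequencies separate. Later studies treated correlated and Lévy noise [5,6]. Recent work includes an axially symmetric birhythmic model with an explicit potential [7], and measurements and action calculations of switching between cycles in another system [8].

The general framework is the theory of optimal fluctuations [9–11]. It has been used to compute quasipotentials of limit cycles numerically [12], and to locate the weak-noise limits of stationary measures when the noise is degenerate [13]. To our knowledge it has not given the global behavior of the barriers of Kaiser's oscillator outside the averaging regime.

We obtain this behavior for every $\mu>0$. The main step is an exact reduction of the optimal-path equations, in which the optimal force acts as an additional friction of fixed sign. This lets us extend to the barriers the monotonicity that Duff's theory of rotated vector fields [14] gives for the cycles. The number of cycles is taken from a recent theorem of Feng [15].

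Section II introduces the model and the action of a path. Section III describes the noise-free cycles. Section IV contains the Arrhenius law, the optimal paths, the equal-stability curve, the separation of the frequencies and the expansion in $\mu$. Section V concludes.

## II. THE OSCILLATOR UNDER WHITE NOISE

### A. The model

We consider
$$\ddot x+f(x)\dot x+x=\Gamma(t),\qquad f=\mu\varphi,\qquad \varphi(x)=-1+x^2-\alpha x^4+\beta x^6, \tag{1}$$
with $\mu,\beta>0$. The noise is Gaussian and centered, with covariance $2D\delta(t-t')$. We write $u=\dot x$ and $z=(x,u)$, and call the motion *free* when $\Gamma=0$. The origin is the only equilibrium, and it repels.

The motion is confined. Put $F(x)=\int_0^xf$ and $w=u+F(x)$, so that $\dot x=w-F$ and $\dot w=-x+\Gamma$. Let $\chi(x)=\int_0^x(1+s^2)^{-4}ds$ and $\Lambda=(x^2+w^2)/2-w\chi$, with a constant added to make $\Lambda\ge0$. The generator $\mathcal G$ of the process satisfies
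$$\mathcal G\Lambda\le -xF+x\chi+D+\tfrac12\chi'\,(F^2-w^2). \tag{2}$$
Since $xF$ grows like $x^8$ and $\chi'F^2$ like $x^6$, the right side tends to $-\infty$ as $|z|\to\infty$. Hence free orbits are bounded in forward time. Moreover, for $D\le1$ the mean time to reach a fixed large disc from $z$ is at most $\Lambda(z)$.

### B. The action of a path

For a prescribed path $x(t)$, Eq. (1) defines the force $\Gamma$ needed to produce it. The action of the path is
$$S=\frac14\int\Gamma^2\,dt .$$
We use the Freidlin–Wentzell estimates in a form that allows degenerate noise [16, Sec. 5.6]. On a fixed time interval, and for any $\eta>0$ and small $D$:

- a neighborhood of a path has probability at least $e^{-(S+\eta)/D}$;
- a closed set of paths has probability at most $e^{-(\inf S-\eta)/D}$.

These bounds hold uniformly over compact sets of initial points. We apply them only to bounded paths, so the drift may be cut off at large $|z|$.

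**Lemma 1.** *Let $z'$ be within $r\le1$ of the point reached from $z$ by unit time of free motion. Then some path joins $z$ to $z'$ with action at most $Kr^2$, where $K$ is locally uniform in $z$ and the parameters. In particular, a point within $r$ of a cycle can be joined to the cycle, in either direction, with action $O(r^2)$.*

*Proof.* Add to the free solution the cubic polynomial that vanishes with its derivative at $t=0$ and corrects position and velocity at $t=1$. The force required is $O(r)$. ∎

## III. NOISE-FREE CYCLES AND THE BIRHYTHMIC REGION

A free orbit with $u>0$ is bounded and cannot tend to the origin, so it meets $u=0$ at some abscissa $e(z)>0$. In particular, the orbit leaving $(-a,0)$ next turns at a point $(\Pi(a),0)$. The map $\Pi$ is increasing and Eq. (1) is odd. The cycles therefore correspond to the zeros of
$$d(a)=\Pi(a)-a .$$
We have $d>0$ for small $a$, because $f(0)<0$, and $d<0$ for large $a$, by confinement.

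The following is the comparison principle for rotated fields [14].

**Lemma 2.** *Let a solution of $\ddot x+(f(x)+k(t))\dot x+x=0$ have consecutive turning points of amplitudes $a$ and $a'$. If $k>0$ between them, apart from isolated zeros, then $a'<\Pi(a)$. If $k<0$, then $a'>\Pi(a)$.*

*Proof.* By symmetry take $u>0$. Free arcs solve $du/dx=-f-x/u$ and end transversally on the axis, so $\partial_ue>0$. Along the given solution $\dot e=-ku\,\partial_ue$, while $e$ passes from $\Pi(a)$ to $a'$. ∎

Thus $d(a)$ increases strictly with $\alpha$.

Feng [15, Theorem 1] proves that
$$\dot x=y-\varepsilon(x^7+c_5x^5+c_3x^3+c_1x),\qquad \dot y=-x$$
has at most three limit cycles, counted with multiplicity, for all real $c_i$ and all $\varepsilon>0$. This covers the free Eq. (1).

For fixed $\mu$, let $\mathcal B$ be the set of $(\alpha,\beta)$ with three cycles $C_1,C_2,C_3$. We denote their amplitudes by $A_1<A_2<A_3$ and their frequencies by $\Omega_i$. By Feng's theorem all three are hyperbolic. The cycles $C_1$ and $C_3$ attract, $C_2$ separates their basins, and $d$ has the signs $+,-,+,-$. A parameter lies in $\mathcal B$ exactly when
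$$d(a)<0<d(a')\quad\text{for some }a<a'. \tag{3}$$
So $\mathcal B$ is open. As $\alpha$ grows in $\mathcal B$, the amplitudes $A_1$ and $A_3$ increase and $A_2$ decreases.

We also note that
$$\text{no cycle has amplitude}\le a\quad\text{if }\ \alpha>\tfrac14+\beta a^2 . \tag{4}$$
Indeed, $-\varphi=(1-x^2/2)^2+x^4(\alpha-\frac14-\beta x^2)$ is then positive on $[-a,a]$, so the energy increases there.

By a *birhythmic interval* we mean a maximal interval $(\alpha_-,\alpha_+)$ of values of $\alpha$ with $(\alpha,\beta)\in\mathcal B$, at fixed $\mu$ and $\beta$.

**Lemma 3.** *We have $0\le\alpha_-<\alpha_+<\infty$. The cycles $C_2$ and $C_3$ merge as $\alpha\downarrow\alpha_-$, and $C_1$ and $C_2$ merge as $\alpha\uparrow\alpha_+$.*

*Proof.* For $\alpha\le0$, Liénard's theorem [17] gives a unique cycle. Fix $\alpha_0$ in the interval. Monotonicity of the amplitudes gives $A_1(\alpha)<A_2(\alpha_0)$ throughout the interval, so $\alpha_+$ is finite by (4).

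Suppose $A_1$ and $A_2$ had different limits at $\alpha_+$. Between these limits $d(\cdot\,;\alpha_+)$ is nonpositive with finitely many zeros, so it is negative somewhere. It is positive on $(A_2(\alpha_0),A_3(\alpha_0))$. By (3), $\alpha_+$ would be birhythmic, contrary to maximality. The argument at $\alpha_-$ is the same with the signs reversed. ∎

## IV. ACTIVATION ENERGIES AND GLOBAL STABILITY

Let $(\alpha,\beta)\in\mathcal B$ and $j\in\{1,3\}$. We denote by $\tau_j$ the mean time to reach $C_2$ from a point of $C_j$, and define
$$\Delta U_j=\inf\{S:\ \text{the path leads from }C_j\text{ to }C_2\text{ in finite time}\}. \tag{5}$$
Cutting off the ends of a path shows that it suffices to use paths in the closed annulus $\mathcal A$ between $C_j$ and $C_2$. Every free orbit in the interior of $\mathcal A$ runs from $C_2$ to $C_j$. Let $\mathcal A_r$ be the part of $\mathcal A$ at distance at least $r$ from both cycles.

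### A. The Arrhenius law

**Lemma 4.** *The action of a path that stays in $\mathcal A_r$ for a time $T$ tends to infinity with $T$, uniformly over such paths and over nearby parameters. The barriers are continuous on $\mathcal B$.*

*Proof.* There are $T_0,\kappa>0$ such that each stay of length $T_0$ costs at least $\kappa$. Otherwise a limit of paths with vanishing action and growing duration would be a free orbit that never leaves $\mathcal A_r$. Adding these costs proves the first claim.

For continuity, keep a nearly optimal path and reconnect its ends to the displaced cycles by Lemma 1. This gives upper semicontinuity. Conversely, a nearly optimal path for a nearby parameter contains a piece that crosses $\mathcal A_r$, and the duration of this piece is bounded. Its actions for the two parameters therefore differ by $o(1)$. By Lemma 1, its action for the original parameter is at least $\Delta U_j-O(r^2)$. Let $r\to0$. ∎

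**Proposition 1.** $\lim_{D\to0}D\ln\tau_j=\Delta U_j$.

*Proof.* We follow the scheme of Ref. [9], with Lemma 1 replacing nondegeneracy of the noise.

*Upper bound.* Fix $\eta>0$ and a large disc. From any point of the disc on the same side of $C_2$ as $C_j$, or on $C_2$, some path crosses $C_2$ with action less than $\Delta U_j+\eta$. It leaves the origin or $C_2$ if necessary, relaxes freely toward $C_j$, joins $C_j$, follows a nearly optimal path, and steps across $C_2$. The small steps are supplied by Lemma 1.

By compactness there is a $T$ such that, from all these points, $C_2$ is reached within time $T$ with probability at least $e^{-(\Delta U_j+2\eta)/D}$. After a failed attempt we wait for the return to the disc. By (2), an attempt and its waiting time have bounded mean duration. Hence $\tau_j\le Ke^{(\Delta U_j+2\eta)/D}$.

*Lower bound.* Fix a small $r$. An attempt starts when the process is in $\mathcal A$ at distance $2r$ from $C_j$, and ends at distance $r$ from either cycle. It succeeds if it ends near $C_2$.

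A successful path has action at least $\Delta U_j-Kr^2$, by Lemma 1. By Lemma 4 there is a $T$ such that attempts lasting longer than $T$ have action above $\Delta U_j$. The probability of success is thus at most $e^{-(\Delta U_j-Kr^2-\eta)/D}$. Before each attempt the process must move a distance at least $r$, which takes a mean time bounded below uniformly in small $D$. Since $C_2$ cannot be reached without a success, $\liminf D\ln\tau_j\ge\Delta U_j-Kr^2-\eta$. Let $r,\eta\to0$. ∎

### B. Optimal escape paths

**Theorem 1.** *For every $\mu>0$ and $(\alpha,\beta)\in\mathcal B$, there is a path in $\mathcal A$ with action $\Delta U_j$ that tends to $C_j$ as $t\to-\infty$ and to $C_2$ as $t\to+\infty$. Its force is $\Gamma=2c(t)\dot x$, where*
$$\ddot x+\big(f(x)-2c\big)\dot x+x=0,\qquad \dot c=c\,\big(f(x)-c\big). \tag{6}$$
*We have $c>0$ at all times if $j=1$, and $c<0$ at all times if $j=3$. The path approaches the cycles, and $c$ approaches zero, exponentially fast. In particular,*
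$$\Delta U_j=\int_{-\infty}^{\infty}c^2u^2\,dt>0 .$$

A Riccati equation is known to govern the curvature of the quasipotential at a cycle (see, e.g., Ref. [12]). Equation (6) holds along the entire escape path.

*Proof. Existence.* Take a minimizing sequence $z_n$ in $\mathcal A$, and extend each path by free motion on the two cycles. Let $t=0$ be the first time at which its distance from $C_j$ equals a fixed small $r_0$. Along a subsequence the forces converge weakly in $L^2$ and the paths converge locally uniformly. The limit $z$ has $S\le\Delta U_j$.

Since $\Gamma\in L^2$, the two limit sets of $z$ are invariant under the free flow. For $t\le0$ the path stays within $r_0$ of $C_j$, so its past limit set lies in $C_j$. Its action on $t\le0$ is positive, because the free orbit through $z(0)$ comes from $C_2$.

The path cannot come arbitrarily close to $C_j$ at positive times. If it did, Lemma 1 would let us discard the earlier part of $z_n$ and save a fixed amount of action. The future limit set therefore avoids $C_j$, and so lies in $C_2$. By Lemma 1, every path with these limits has $S\ge\Delta U_j$. Thus $z$ is a minimizer, and $\Gamma\not\equiv0$.

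*Reduction.* Put $p=\Gamma/2$. A compactly supported variation $\xi$ of $x$ gives
$$\int p\,\big[\ddot\xi+\tfrac{d}{dt}(f\xi)+\xi\big]dt=0 .$$
Hence $p$ is smooth, and
$$\ddot p-f(x)\dot p+p=0,\qquad \dot u=-f(x)u-x+2p. \tag{7}$$
The first equation is linear with bounded coefficients, and $p\in L^2$. So $p$ and $\dot p$ tend to zero at both ends. Differentiation using (7) shows that $p^2-xp-u\dot p$ is constant. The constant must be zero, that is,
$$u\dot p=p\,(p-x). \tag{8}$$

Define $\sigma=u/p$ where $p\neq0$, and $\sigma=(p-x)/\dot p$ where $\dot p\ne0$. By (8) the two definitions agree. They cover all times, because a nonzero solution of the first equation in (7) has only simple zeros. Thus $\sigma$ is smooth, and (7) and (8) give
$$\dot\sigma=\frac{-fu-x+2p}{p}-\frac{p-x}{p}=1-f\sigma . \tag{9}$$
In particular, $\sigma$ can cross zero only upward. Wherever $\sigma\ne0$, the function $c=1/\sigma$ satisfies $p=cu$ and Eq. (6).

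*Sign.* Let $j=1$ and suppose $\sigma(t_0)\le0$. Then $c<0$ for all $t<t_0$, so the force acts there as extra damping. The path follows $C_1$ ever more closely in the past, and so has infinitely many turning points. Their amplitudes $a_n$ lie in $[A_1,A_2]$, where $\Pi(a)\le a$. Lemma 2 gives $a_{n+1}<a_n$. This is impossible, since $a_n\ge A_1$ and $a_n\to A_1$ as $n\to-\infty$.

Let $j=3$ and suppose $\sigma(t_0)\ge0$. Then $c>0$ for all $t>t_0$. The amplitudes lie in $[A_2,A_3]$, where $\Pi(a)\ge a$, so Lemma 2 gives $a_{n+1}>a_n$. This contradicts $a_n\to A_2$ as $n\to+\infty$.

*Decay.* We have $c=p/u=\dot p/(p-x)$. For large $|t|$, at least one denominator is bounded away from zero, because $\mathcal A$ excludes the origin. Hence $c\to0$. In the three-dimensional system (6), the periodic orbit $C_i\times\{0\}$ has nontrivial multipliers $\exp(\pm\oint f\,dt)$. These differ from one because $C_i$ is hyperbolic. The stable manifold theorem [17] now gives exponential convergence at both ends. ∎

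### C. The equal-stability curve

**Theorem 2.** *Let $\mu>0$ be arbitrary.*

*(a) Along segments in $\mathcal B$ parallel to the axes, $\Delta U_1$ decreases strictly with $\alpha$ and increases strictly with $\beta$. The barrier $\Delta U_3$ does the opposite.*

*(b) Each birhythmic interval contains exactly one point $\alpha_*$ with $\Delta U_1=\Delta U_3$. These points form, locally, the graph of a continuous and strictly increasing function $\alpha_*(\beta)$.*

*(c) For small $\epsilon$, the part of the interval where $|\Delta U_1-\Delta U_3|\le\epsilon$ has length at most $K\epsilon$, with $K$ independent of $\epsilon$.*

*Proof.* (a) Change the parameters by a small $h=(h_\alpha,h_\beta)$. The damping changes by $f_h=\mu(-h_\alpha x^4+h_\beta x^6)$, and the cycles move by $O(|h|)$.

Keep the optimal path of Theorem 1 on $[-T,T]$, where $T$ is a large multiple of $\ln(1/|h|)$. Its ends are within $O(|h|)$ of the new cycles, and by Lemma 1 they can be joined to them with action $O(|h|^2)$. On $[-T,T]$ the force now required is $(2c+f_h)u$. The new barrier is therefore at most
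$$\int_{-T}^{T}\big(c+\tfrac12f_h\big)^2u^2dt+O(|h|^2)\le\Delta U_j+\int_{-\infty}^{\infty}cf_hu^2dt+O\big(|h|^2\ln\tfrac1{|h|}\big).$$
Set $M_{j,n}=\mu\int|c|\,x^nu^2dt>0$ on the path that leaves $C_j$. The signs of $c$ give
$$\begin{aligned}
\Delta U_1(\alpha+h_\alpha,\beta+h_\beta)&\le\Delta U_1-M_{1,4}h_\alpha+M_{1,6}h_\beta+o(|h|),\\
\Delta U_3(\alpha+h_\alpha,\beta+h_\beta)&\le\Delta U_3+M_{3,4}h_\alpha-M_{3,6}h_\beta+o(|h|).
\end{aligned} \tag{10}$$
A continuous function whose upper right Dini derivative is negative everywhere is strictly decreasing. Apply this to $\Delta U_1$ in the directions $(1,0)$ and $(0,-1)$, and to $\Delta U_3$ in the opposite directions. Continuity holds by Lemma 4.

(b) By Lemmas 1 and 3, $\Delta U_3\to0$ at $\alpha_-$ and $\Delta U_1\to0$ at $\alpha_+$. Both barriers are positive and monotone. So $\Delta U_1-\Delta U_3$ decreases continuously and strictly from positive to negative values, and has exactly one zero. The difference is also continuous and strictly increasing in $\beta$, which gives the local graph.

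(c) We show that $M_{1,4}\ge\kappa\,\Delta U_1$, with $\kappa>0$ locally uniform in the parameters. Let $\bar f$ be the maximum of $|f|$ on $\mathcal A$. At the maximum of $c$, Eq. (6) gives $c=f(x)$. Hence $0<c\le\bar f$ and $|\dot c/c|\le2\bar f$, so $c$ varies by a bounded factor in unit time. Also $|\ddot x+x|\le3\bar f|\dot x|$.

On every unit time interval, $\int x^4u^2dt$ has a uniform positive lower bound. Otherwise a $C^1$ limit of such pieces would be constant. The inequality $|\ddot x+x|\le3\bar f|\dot x|$ would then force it to be the origin, which is not in $\mathcal A$. Consequently $\int c^2u^2dt\le K\int c\,x^4u^2dt$ on each unit interval. Summing gives $M_{1,4}\ge\kappa\,\Delta U_1$.

By (10), the slope of $\Delta U_1-\Delta U_3$ near $\alpha_*$ is therefore bounded above by a negative constant. Together with monotonicity, this proves (c). ∎

Consider the relative residence time $P_1=\tau_1/(\tau_1+\tau_3)$ of Ref. [3]. By Proposition 1, the three cases distinguished there occur in a fixed order across every birhythmic interval.

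- **Case (i), $\alpha<\alpha_*$.** The inner cycle dominates, and $1-P_1$ is exponentially small in $1/D$.
- **Case (ii), $\alpha=\alpha_*$.** The escape times have the same exponent. The factors $e^{\Delta U_1/D}$ and $e^{\Delta U_3/D}$ are within a fixed ratio only in a window of width $O(D)$ around this point.
- **Case (iii), $\alpha>\alpha_*$.** The outer cycle dominates, and $P_1$ is exponentially small.

Theorem 2 confirms the overall trends in Table 2 of Ref. [3]. It also shows that the occasional reversals in that table cannot belong to the true barriers along a birhythmic segment. An example is the sequence $\Delta U_1=0.015,\ 0.104,\ 0.021$ reported for increasing $\beta$ at $\alpha=0.12$.

### D. Equal barriers with widely different frequencies

The simulations suggested that clearly distinct frequencies come with one dominant attractor. This need not be so, even for small $\mu$.

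**Theorem 3.** *Fix any $\mu>0$. For all small $\beta>0$ there is a point $(\alpha_*,\beta)\in\mathcal B$ with $\Delta U_1=\Delta U_3$, and these points can be chosen so that $\Omega_1/\Omega_3\to\infty$ as $\beta\to0$.*

*Proof.* We first show that
$$H:=-F(a)-\max_{[0,a]}F>\sqrt2\,a\quad\Longrightarrow\quad d(a)>0. \tag{11}$$
The free orbit from $(-a,0)$ starts with $w=-F(a)$, and $w$ increases while $x<0$. For $0\le x\le a$, use $dw/dx=-x/u$. As long as $u\ge H/2$, this gives
$$w\ge-F(a)-a^2/H>-F(a)-H/2,$$
and hence $u=w-F>H/2$. The orbit therefore passes $x=a$, which proves (11). For $\alpha>0$ and $\beta=0$, the hypothesis of (11) holds for all large $a$. For each such $a$ it persists at nearby parameters.

At $\alpha=\beta=0$ we have the van der Pol equation, which has a unique cycle, and that cycle is hyperbolic. Choose $a_0$ above its amplitude. Then $d(a_0)<0$ for a fixed small $\alpha_0>0$ and all small $\beta$. By (11) there is a fixed $a_1>a_0$ with $d(a_1)>0$ at the same parameters. So $(\alpha_0,\beta)\in\mathcal B$ by (3). Let $\alpha_*$ be the point given by Theorem 2 in the interval containing $\alpha_0$.

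*The inner period stays bounded.* At $\alpha_*$ we have $A_1<A_2(\alpha_0)<a_1$, so $0\le\alpha_*\le\frac14+\beta a_1^2$ by (4). Also $A_1>1/2$, since $\varphi<0$ on $|x|\le1/2$. The inner cycles are uniformly bounded, because $|du/dx|\le|f|+|x|$ where $|u|\geq1$.

Along any sequence $\beta\to0$, pass to a subsequence on which $(\alpha_*,A_1)$ converges. The limiting arc is bounded and cannot tend to the repelling origin. It therefore returns transversally to $u=0$ in finite time, and the periods converge. Hence $\Omega_1$ is bounded below.

*The outer amplitude diverges.* Suppose $A_3$ stays bounded along a sequence on which $\alpha_*$ converges. If the limit of $\alpha_*$ is positive, (11) gives $d(a)>0$ at some $a>A_3$, which is impossible. If the limit is zero, all three cycles converge to the van der Pol cycle, which contradicts its hyperbolicity. Thus $A_3\to\infty$.

*The outer period diverges.* On the upper half of $C_3$ we have $w\ge F(x)$. Since $F$ is odd, $\max w\ge\max_{[0,A_3]}|F|$. In one period $w$ has total variation $4\max w$, while $|\dot w|\le A_3$. Therefore
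$$\frac{2\pi}{\Omega_3}\ge\frac{4}{A_3}\max_{[0,A_3]}|F|\ge\kappa\mu A_3^2\to\infty .$$
Here $\kappa>0$ is an absolute constant. The last inequality holds because the cubic coefficient of $s\mapsto F(A_3s)$ is $\mu A_3^3/3$, and all norms on polynomials of degree at most seven are equivalent. ∎

### E. The barriers at weak nonlinearity

Let $E=(x^2+u^2)/2$, and define
$$q=-1+\tfrac12E-\tfrac12\alpha E^2+\tfrac58\beta E^3,$$
$$X=\tfrac12E-\alpha E^2+\tfrac{15}8\beta E^3,\qquad Y=-\tfrac14\alpha E^2+\tfrac34\beta E^3,\qquad Z=\tfrac18\beta E^3 .$$
Suppose $q$ has three positive zeros $E_1<E_2<E_3$. For small $\mu$, first-order averaging then gives three cycles near the circles $E=E_i$.

**Theorem 4.** *There are polynomials $q_1=q,\ q_3,\ q_5,\dots$ in $E$, given by an algebraic recursion, with the following property. For even $N\geq 2$, let $Q=\sum_{n\ \mathrm{odd},\,n<N}\mu^{n-1}q_n$, and let $J_i$ be the zero of $Q$ near $E_i$. Then, locally uniformly in $(\alpha,\beta)$,*
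$$\Delta U_j=\mu\int_{J_j}^{J_2}Q\,dE+O(\mu^{N+1}). \tag{12}$$
*In particular,*
$$\Delta U_j=\mu\int_{E_j}^{E_2}q\,dE+\mu^3\int_{E_j}^{E_2}q_3\,dE+O(\mu^5), \tag{13}$$
*where*
$$\begin{aligned}
q_3={}&\frac{q^2}{16}(6X-Y)+\frac{q}{288}\big(-117X^2+342XY+597XZ-504Y^2-626YZ+66Z^2\big)\\
&+\frac1{1152}\big(288X^3-360X^2Y+216X^2Z-80XY^2-112XYZ-35XZ^2\\
&\qquad\qquad+32Y^3-20Y^2Z+26YZ^2+3Z^3\big).
\end{aligned} \tag{14}$$

The first term of (13) is the barrier in the averaged density of Ref. [4, Eq. (16), with $\Omega=1$]. To go beyond it, we solve the Hamilton–Jacobi equation of Ref. [11] approximately and use the result to bound the action from both sides.

*Proof. Recursion.* Let $L=u\partial_x-x\partial_u$. We seek polynomials $I=E+\sum_{n=1}^N\mu^nI_n(x,u)$ and $Q=\sum_{n=1}^N\mu^{n-1}q_n$ such that
$$LI-\mu\varphi\,uI_u+\mu Q(I)I_u^2=O(\mu^{N+1}). \tag{15}$$
Assume that $\partial_uI_k$ is divisible by $u$ for $k<n$. Order $n$ of (15) then reads $LI_n=u^2(G_n-q_n(E))$, with $G_n$ a known polynomial.

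Choose $q_n$ so that the right side has zero mean on every circle. It is a polynomial, since the circular mean of $u^2G_n$ is a polynomial in $E$ that vanishes at zero. Because $L$ is the angular derivative, there is a unique polynomial solution $I_n$ for which $u^2I_n$ has zero circular means. Setting $u=0$ in the equation shows that $\partial_uI_n$ is divisible by $u$.

By induction, $I_n$ has parity $(-1)^n$ in $u$ and $G_n$ has the opposite parity. Hence $q_n=0$ for even $n$.

The remainder in (15) is divisible by $u^2$, and $I_u=u(1+O(\mu))$. So on a fixed annulus containing the cycles, every path satisfies
$$\dot I=-\rho I_u^2+\Gamma I_u,\qquad |\rho(z)-\mu Q(I)|\le\epsilon:=K\mu^{N+1}. \tag{16}$$
Free orbits cross a level with $|\mu Q(I)|>\epsilon$ in one direction only, so a cycle cannot meet such a level. Therefore $I=J_i+O(\mu^N)$ on $C_i$.

*Lower bound.* Take $j=1$. Put $r(I)=\max(\mu Q-\epsilon,0)$ on $[J_1,J_2]$, and $r=0$ elsewhere. Then $r\rho\ge r^2$, and (16) gives
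$$r\dot I\le-r^2I_u^2+r\Gamma I_u\le\Gamma^2/4 .$$
Integrating along any path from $C_1$ to $C_2$ gives the lower bound in (12).

*Upper bound.* Put instead $r(I)=\max(\mu Q,0)+\epsilon$, so that $r\ge\rho$. Starting on $C_1$, apply the force $\Gamma=2rI_u$. Then $\dot I\ge rI_u^2$ and $\Gamma^2/4\le r\dot I$.

The path reaches the level $\max_{C_2}I$ in finite time. Otherwise $\int u^2dt$ would be finite, which forces $u\to0$ and then $x\to0$, although $I$ increases. The path has by then met $C_2$, with action at most
$$\int r\,dI=\mu\int_{J_1}^{J_2}Q\,dE+O(\mu^{N+1}).$$
For $j=3$, apply both arguments to $-I$. Equation (13) follows with $N=4$, since $J_i=E_i+O(\mu^2)$ and $q(E_i)=0$.

*The coefficient $q_3$.* Write
$$x^2=E(1+\cos\psi),\qquad u^2=E(1-\cos\psi),\qquad xu=-E\sin\psi,$$
so that $L=2\partial_\psi$. Let $\langle h\rangle$ denote the mean of $(1-\cos\psi)h$ over $\psi$, and put $\delta=E\partial_E$. Then
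$$\delta q=X,\qquad\delta X=X+4Y+6Z,\qquad\delta Y=2Y+6Z,\qquad\delta Z=3Z .$$

At first order, $q_1=\langle\varphi\rangle=q$ and $LI_1=u^2s$, with
$$s=\varphi-q=X+2X\cos\psi+2Y\cos2\psi+2Z\cos3\psi .$$
This gives $I_1=Eg$ and $\partial_uI_1=um$, where
$$g=\tfrac{X-Y}{2}\sin\psi+\tfrac{2Y-X-Z}{4}\sin2\psi+\tfrac{2Z-Y}{6}\sin3\psi-\tfrac Z8\sin4\psi,$$
$$m=\tfrac{3X}2\sin\psi+\tfrac Y2\sin2\psi+\tfrac Z3\sin3\psi .$$

At second order, $LI_2=u^2R$ with $R=(s-q)m-Xg$. Explicitly,
$$\begin{aligned}
R={}&-qm+\big(X^2-\tfrac{XY}2-\tfrac{YZ}6\big)\sin\psi+\big(\tfrac{7X^2}4-\tfrac{11XZ}{12}\big)\sin2\psi+\tfrac{13XY}6\sin3\psi\\
&+\big(\tfrac{47XZ}{24}+\tfrac{Y^2}2\big)\sin4\psi+\tfrac{5YZ}6\sin5\psi+\tfrac{Z^2}3\sin6\psi .
\end{aligned}$$
Moreover, $\partial_uI_2=um_2$ with $m_2=\partial_EI_2+\frac12R\sin\psi$.

Solvability at third order requires
$$q_3=\big\langle(s-q)m_2-qm^2-2Xgm-q'I_2-(2Y+3Z)g^2\big\rangle .$$
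Our normalization gives $\langle I_2\rangle=\langle\partial_EI_2\rangle=0$. Since $(1-\cos\psi)s=Lg$, integration by parts gives $\langle s\,\partial_EI_2\rangle=-\langle g(1+\delta)R\rangle$. Hence
$$q_3=\big\langle-g(1+\delta)R+\tfrac12(s-q)R\sin\psi-qm^2-2Xgm-(2Y+3Z)g^2\big\rangle .$$
Inserting the finite Fourier series above and using orthogonality gives (14). ∎

As a check, take $\alpha=\beta=0$. The zero of $q+\mu^2q_3$ near $E=2$ is $2-\mu^2/2+O(\mu^4)$, and $I_2=-25/48$ at $(x,u)=(2,0)$. Together these reproduce the classical van der Pol amplitude $2+\mu^2/96+O(\mu^4)$.

Theorem 4 also locates the equal-stability curve. At leading order the condition is $\int_{E_1}^{E_3}q\,dE=0$. For a cubic this means that $q$ vanishes at its inflection point $E=4\alpha/(15\beta)$, which gives $675\beta^2-90\alpha\beta+16\alpha^3=0$. The branch on which $q$ has three zeros is
$$\beta=\frac{\alpha}{15}\Big(1-\sqrt{1-16\alpha/3}\Big),\qquad0<\alpha<\tfrac16 . \tag{17}$$
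Denote its inverse by $\alpha^{(0)}(\beta)$. Since $\partial_\alpha q=-E^2/2$, Eq. (13) gives, at fixed $\beta$,
$$\alpha_*=\alpha^{(0)}+\frac{6\mu^2}{E_3^3-E_1^3}\int_{E_1}^{E_3}q_3\,dE+O(\mu^4), \tag{18}$$
with the coefficient of $\mu^2$ evaluated at $\alpha^{(0)}$.

Equation (17) gives $\beta\approx0.0013$ at $\alpha=0.08$, and $\beta\approx0.0051$ at $\alpha=0.145$. Ref. [3] reported near symmetry in two separate places: the range $0.08<\alpha<0.09$, $0.0012<\beta<0.0014$, and the set $S_5=(0.145,0.005)$. Both lie on or close to this one curve.

## V. CONCLUSIONS

We have determined how the global stability of Kaiser's oscillator depends on its parameters at every strength of the nonlinearity. The optimal noise acts as an additional friction of fixed sign, governed by the logistic equation (6). The two barriers are therefore strictly monotone, and dominance passes from the inner to the outer cycle at exactly one point of each birhythmic interval. Equal barriers are compatible with an arbitrarily large ratio of frequencies. At weak nonlinearity the averaged potential is the first term of an expansion with controlled remainder, whose next term is given by (14).

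The results have three limits. First, they concern the exponents of the escape times, and not the prefactors, which can oscillate with $\ln D$ for escape across an unstable cycle [18]. Equal exponents also do not imply frequent switching, since both barriers may be high. Second, the number and hyperbolicity of the cycles rest on Ref. [15], at present a preprint. Third, we have not proved that each $\beta$ has only one birhythmic interval at every $\mu$. If there are several, Theorem 2 applies to each.
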